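# The geometry of Banach spaces with the super alternative Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite-dimensional Banach space with the super alternative Daugavet property is octahedral, is neither strongly regular nor slicely countably determined, and does not embed into a space with an unconditional basis. We also construct such a space without Daugavet points, and a real one whose unit ball is slicely countably determined. This answers five questions of Langemets, Lõo, Martín, Perreau and Rueda Zoca, and a question of Lõo and Perreau.

## 1. Introduction

The scalar field is $\mathbb K=\mathbb R$ or $\mathbb C$, and $\mathbb T$ is the set of scalars of modulus one. An *open subset of $B_X$* always means a non-empty relatively weakly open subset. Following [LLMPR], an infinite-dimensional Banach space $X$ has the *super alternative Daugavet property* (super ADP) if
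$$\sup_{y\in W}\max_{\theta\in\mathbb T}\|x+\theta y\|=2$$
for every $x\in S_X$ and every open $W\subset B_X$.

We use the following standard notions.

- $X$ is *octahedral* if, for every finite-dimensional $E\subset X$ and $\varepsilon>0$, some $y\in S_X$ satisfies $\|x+ty\|\ge(1-\varepsilon)(\|x\|+|t|)$ for all $x\in E$ and $t\in\mathbb K$. An octahedral norm is 2-rough, which is the largest possible roughness.
- A closed bounded convex set has the *convex point of continuity property* (CPCP) if each of its non-empty closed convex subsets has a point of weak-to-norm continuity. A space has the CPCP if its unit ball does.
- $X$ is *strongly regular* if every non-empty closed bounded convex subset has convex combinations of slices of arbitrarily small diameter. This is weaker than the CPCP.
- A bounded convex set $C$ is *slicely countably determined* (SCD) if it has slices $S_n$ such that $C\subset\overline{\operatorname{conv}}\{y_n\}$ whenever $y_n\in S_n$ for all $n$. Equivalently, every slice of $C$ contains some $S_n$. A separable space is SCD if all its bounded convex subsets are [AKMMS].
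- A point $x\in S_X$ is a *Daugavet point* if $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ of $B_X$.

### Previously known results

Let $X$ be infinite-dimensional with the super ADP.

1. Langemets, Lõo, Martín, Perreau and Rueda Zoca [LLMPR] proved that the norm of $X$ is 1-rough and that $X$ fails the CPCP. Their Questions 6.1–6.5 ask whether $X$ must be octahedral, and whether it can be strongly regular, be SCD, have an unconditional basis, or have no Daugavet points.
2. Lõo and Perreau [LP], working over $\mathbb R$, proved that $(B_X,w)$ has no countable $\pi$-base and that $X$ contains $\ell_1$. They asked whether $B_X$ can be SCD.
3. Ribeiro and Rodríguez-Vidanes [RR] proved that $X$ has no $K$-unconditional basis with $K<3/2$.

### New results

In Theorems A–C, $X$ is any real or complex infinite-dimensional Banach space with the super ADP.

**Theorem A.** *$X$ is octahedral. In particular, its norm is 2-rough.*

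**Theorem B.** *Every open subset of $B_X$ contains a convex open subset $S$ of $B_X$ which is not SCD and whose convex combinations of slices have diameters bounded away from zero. Hence $X$ is neither strongly regular nor SCD.*

Call an operator $T:X\to Z$ *small* if it fixes no copy of $\ell_1$, or if $\overline{T(B_X)}$ has the CPCP.

**Theorem C.** *Let $J:X\to Z$ be an isomorphic embedding. There are no small operators $T_n:X\to Z$ such that $Jx=\sum_nT_nx$ unconditionally for every $x\in X$.*

*Consequently, $X$ does not embed into a space with an unconditional Schauder decomposition in which each summand has the CPCP or contains no copy of $\ell_1$. In particular, $X$ does not embed into a space with an unconditional basis.*

Theorem C extends to the super ADP the non-embedding theorems for Daugavet spaces in [KSSW] and [Sh]. The next two results show where the analogy with the Daugavet property ends.

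**Theorem D.** *Every separable real or complex Banach space embeds isometrically into a separable infinite-dimensional space $X$ with the super ADP and the following property. For every $x\in S_X$ and $\varepsilon>0$, some slice $S$ of $B_X$ satisfies*
$$\sup_{y\in S}\|x-y\|\le1+\varepsilon.$$
*In particular, $X$ has no Daugavet points. The constant $1$ is optimal.*

**Theorem E.** *There is a separable infinite-dimensional real Banach space with the super ADP whose unit ball is SCD.*

Theorems A–D answer Questions 6.1–6.5 of [LLMPR]. Theorem E answers the question of Lõo and Perreau, and shows that one cannot always take $S=B_X$ in Theorem B. Together with result 2 above, it also gives a convex SCD set with no countable weak $\pi$-base. The existence of such a set was asked in [AKMMS] and is recorded as open in [LP].

Besides textbook facts, the proofs use only the Rosenthal–Dor theorem [Ro, Do]: every bounded sequence in a Banach space has a subsequence that is weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.

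## 2. Two lemmas

In Sections 2–5, $X$ is infinite-dimensional and has the super ADP.

Suppose that $X$ is a subspace of $Z$. Call a weak\* compact set $L\subset B_{Z^*}$ *norming* if
$$\|x\|=\max_{f\in L}\operatorname{Re}f(x)\qquad(x\in X).$$
By compactness and Zorn's lemma there is a minimal norming set. We fix one, call it $L$, and give it the weak\* topology. If $Z=X$, the Krein–Milman and Milman theorems show that $L$ is the weak\* closure of $\operatorname{ext}B_{X^*}$. In that case $\mathbb TL=L$.

Open subsets of $L$ are also understood to be non-empty. A *rectangle* is a product $U\times W$ of open sets $U\subset L$ and $W\subset B_X$.

**Lemma 1.** *On every rectangle, $\sup|f(y)|=1$. Thus, for open $U\subset L$ and $\varepsilon>0$, the set $\{y\in B_X:\sup_{f\in U}|f(y)|>1-\varepsilon\}$ is weakly open and weakly dense in $B_X$.*

*Proof.* The set $L\setminus U$ is not norming. So there are $x\in S_X$ and $\delta>0$ with $\operatorname{Re}f(x)\le1-\delta$ on $L\setminus U$. For $0<\varepsilon<\delta$, choose $y\in W$, $\theta\in\mathbb T$ and $f\in L$ with $\operatorname{Re}f(x+\theta y)>2-\varepsilon$. Then $\operatorname{Re}f(x)>1-\delta$, so $f\in U$. Also $|f(y)|>1-\varepsilon$. ∎

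An *open ultrafilter* $\mathcal U$ on a topological space $\Omega$ is a maximal family of open sets with the finite intersection property. Every non-empty open set belongs to one. By maximality, $\mathcal U$ is closed under finite intersections and contains every open set that meets all its members.

Let $\Phi:\Omega\times X\to\mathbb K^n$ be continuous in the first variable, linear in the second, and bounded on $\Omega\times B_X$. For $y\in B_X$ put
$$\Lambda(y)=\bigcap\big\{\overline{\Phi(O\times W)}:\ O\in\mathcal U,\ W\subset B_X\text{ open},\ y\in W\big\}.$$
This is a downward directed intersection of compact sets. Hence a closed set that meets each of them also meets $\Lambda(y)$. We refer to this fact as "compactness".

**Lemma 2.** *The set $G=\{(y,\lambda):y\in B_X,\ \lambda\in\Lambda(y)\}$ is absolutely convex.*

*Proof.* We have $\lambda\in\Lambda(y)$ if and only if, for all open $W\ni y$ and $\varepsilon>0$, the open set
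$$O(W,\lambda,\varepsilon)=\{\omega\in\Omega:\ |\Phi(\omega,z)-\lambda|<\varepsilon\text{ for some }z\in W\}$$
belongs to $\mathcal U$. Let $(y_1,\lambda_1),(y_2,\lambda_2)\in G$ and $|a_1|+|a_2|\le1$. Given an open $W\ni a_1y_1+a_2y_2$, choose open $W_j\ni y_j$ with $a_1W_1+a_2W_2\subset W$. Then
$$O(W_1,\lambda_1,\varepsilon)\cap O(W_2,\lambda_2,\varepsilon)\subset O(W,a_1\lambda_1+a_2\lambda_2,\varepsilon),$$
so the last set belongs to $\mathcal U$. ∎

## 3. Proof of Theorem A

Take $Z=X$. Call $s\in\mathbb R$ *admissible* if, for all finite families of open sets $U_1,\dots,U_n\subset L$ and every open $W\subset B_X$ containing $0$, there are $y\in W$ and $f_i\in U_i$ with
$$\operatorname{Re}f_i(y)>s\qquad(i\le n).$$
Every negative number is admissible. Let $r\in[0,1]$ be the supremum of the admissible numbers. We show that $r=1$.

Suppose $r<1$, and fix $b\in(r,1)$. Choose a finite set $\Theta\subset\mathbb T$ such that $\max_{\theta\in\Theta}\operatorname{Re}(\theta\lambda)>b$ whenever $|\lambda|$ is sufficiently close to $1$. Put $N=|\Theta|$ and
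$$r'=r+\frac{b-r}{N}>r.$$

Fix open sets $U_1,\dots,U_n\subset L$. Apply Lemma 2 with $\Omega=L^n$, an open ultrafilter $\mathcal U$ containing $\prod_iU_i$, and $\Phi((f_i),y)=(f_i(y))_i$. The set $\Lambda(0)$ is compact and convex.

**Claim.** *For every probability vector $(p_i)$, some $\lambda\in\Lambda(0)$ satisfies $\sum_ip_i\operatorname{Re}\lambda_i\ge r'$.*

Let $O\in\mathcal U$, and let $W$ be a balanced open neighbourhood of $0$ in $B_X$. The set $O$ contains a product $\prod_iV_i$ of open sets. The functions
$$h_i(y)=\sup_{f\in V_i}\operatorname{Re}f(y)$$
are weakly lower semicontinuous. Let $s<r$. Applying admissibility to the sets $\theta V_i$ shows that the weakly open set
$$\{y\in W:\ h_i(\theta y)>s\text{ for all }i\le n,\ \theta\in\Theta\}$$
is non-empty. By $n$ applications of Lemma 1, it contains a point $y$ with $\max_{\theta\in\Theta}h_i(\theta y)>b$ for every $i$. Therefore
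$$\frac1N\sum_{\theta\in\Theta}\sum_ip_ih_i(\theta y)\ge s+\frac{b-s}{N}.$$
Each $\theta y$ lies in $W$. Letting $s\uparrow r$, we see that the supremum of $\sum_ip_i\operatorname{Re}f_i(z)$ over $((f_i),z)\in O\times W$ is at least $r'$. The claim follows by compactness.

By the claim, the compact convex set $\{(\operatorname{Re}\lambda_i)_i:\lambda\in\Lambda(0)\}$ cannot be strictly separated from $[r',\infty)^n$. So some $\lambda\in\Lambda(0)$ has $\operatorname{Re}\lambda_i\ge r'$ for all $i$. Since $\prod_iU_i\in\mathcal U$ and the $U_i$ were arbitrary, every $s<r'$ is admissible. This contradiction proves $r=1$.

Now let $E\subset X$ be finite-dimensional, and let $x_1,\dots,x_n$ be an $\varepsilon$-net in $S_E$, where $0<\varepsilon<1/2$. Put $U_i=\{f\in L:\operatorname{Re}f(x_i)>1-\varepsilon\}$. There are $y\in B_X$ and $f_i\in U_i$ with $\operatorname{Re}f_i(y)>1-\varepsilon$. For $x\in S_E$ and $a\ge0$, a suitable $f_i$ gives
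$$\|ax+y\|\ge(1-2\varepsilon)(a+1).$$
By homogeneity, $\|x+ty\|\ge(1-2\varepsilon)(\|x\|+|t|)$ for all $x\in E$ and $t\in\mathbb K$. The same then holds for $y/\|y\|$. ∎

## 4. Proof of Theorem B

Take $Z=X$ and fix an open set $W_0\subset B_X$. The main point is to remove the modulus from Lemma 1 on a suitable rectangle.

**Lemma 3.** *There are $a\in\mathbb R$ and a rectangle $U\times W$, with $W\subset W_0$ convex, such that:*

1. *$\operatorname{Re}f_0(y_0)<a$ for some $(f_0,y_0)\in U\times W$;*
2. *every subrectangle of $U\times W$ contains a pair $(f,y)$ with $\operatorname{Re}f(y)>a$.*

*Proof.* Suppose not. Convex open sets form a base of $B_X$, and $\mathbb TL=L$. So the following holds for all $\zeta\in\mathbb T$ and $c\in\mathbb R$.

> (H) If $\operatorname{Re}\zeta f(y)<c$ at some point of a rectangle contained in $L\times W_0$, then $\operatorname{Re}\zeta f(y)\le c$ throughout some subrectangle of it.

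Every open subset of $B_X$ contains points of norm less than $1$. By (H), there is therefore a rectangle $U_1\times W_1\subset L\times W_0$ on which $\sup\operatorname{Re}f(y)<1$. Fix $y_1\in W_1$ with $\|y_1\|<1$.

Apply Lemma 2 with $\Omega=L$, $\Phi(f,y)=f(y)$ and an open ultrafilter $\mathcal U\ni U_1$. Each $\Lambda(y)$ is a compact convex subset of $B_{\mathbb K}$, and it meets $\mathbb T$ by Lemma 1 and compactness. Since $\Lambda(0)$ is absolutely convex, $\Lambda(0)=B_{\mathbb K}$.

Put $\Lambda_1=\Lambda(y_1)$. Then $1\notin\Lambda_1$. By compactness, $\Lambda_1$ contains a point $\lambda_0$ with $|\lambda_0|\le\|y_1\|<1$. We claim that
$$\Lambda_1=\operatorname{conv}(\Lambda_1\cap\mathbb T).\tag{1}$$
Let $\lambda\in\Lambda_1$, $\zeta\in\mathbb T$ and $c>\operatorname{Re}\zeta\lambda$. For $O\in\mathcal U$ and open $W$ with $y_1\in W\subset W_0$, property (H) applies to $O\times W$. Lemma 1, used on the resulting subrectangle, shows that $\overline{\Phi(O\times W)}$ meets $\{\mu\in\mathbb T:\operatorname{Re}\zeta\mu\le c\}$. By compactness, so does $\Lambda_1$. Separation in $\mathbb K$ now gives (1).

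In the real case, (1) and $1\notin\Lambda_1$ give $\Lambda_1=\{-1\}$. This contradicts $|\lambda_0|<1$.

In the complex case, let $\lambda$ be the last point of $\Lambda_1$ on the segment from $\lambda_0$ to $1$. It is a boundary point of $\Lambda_1$ in $\mathbb C$, and $|\lambda|<1$. By (1) it is not an extreme point, so $\lambda\pm v\in\Lambda_1$ for some $v\ne0$.

The absolutely convex set $G$ contains $\{0\}\times B_{\mathbb C}$ and projects onto $B_X$. Hence it is absorbing in $X\times\mathbb C$. Let $p$ be its gauge. Since $\lambda$ is a boundary point of $\Lambda_1$, we have $p(y_1,\lambda)=1$. Choose a complex-linear functional $F$ with $|F|\le p$ and $F(y_1,\lambda)=1$. Then $|1\pm vF(0,1)|\le1$, which forces $F(0,1)=0$. Consequently $|F(y,0)|\le1$ for all $y\in B_X$, while $F(y_1,0)=1$. This contradicts $\|y_1\|<1$. ∎

Take $a,U,W,y_0$ from Lemma 3. Shrinking $U$, we may assume that $\operatorname{Re}f(y_0)<a-\delta$ on $U$ for some $\delta>0$. We show the following.

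> (2) For any sequence $(W_n)$ of open subsets of $W$, there are $y_n\in W_n$ with $\operatorname{dist}(y_0,\operatorname{conv}\{y_n:n\ge1\})\ge\delta$.

Put $U_0=U$. By Lemma 3, we can recursively choose $y_n\in W_n$ and open sets $U_n$ with $\overline{U_n}\subset U_{n-1}$ and $\operatorname{Re}f(y_n)>a$ on $U_n$. Since $L$ is compact, there is $f\in\bigcap_nU_n$. It satisfies $\operatorname{Re}f(y_n-y_0)>\delta$ for all $n\ge1$, which proves (2). Separating a selection by a single functional is also the final step of the argument in [LP].

Let $A$ be the set of $z\in X$ such that $z+\frac\delta2B_X$ contains a convex combination of open subsets of $W$. The set $A$ is convex. By (2), $\|z-y_0\|\ge\delta/2$ for all $z\in A$. Choose an open half-space that contains $y_0$ and misses $A$, and let $S$ be its intersection with $W$.

Slices of $S$ are open subsets of $W$, and $y_0\in S$. So (2) shows that $S$ is not SCD. If a convex combination of slices of $S$ had diameter at most $\delta/2$, its points would belong to $A\cap S=\emptyset$. Finally, every slice of $\overline S$ contains a slice of $S$, so the same lower bound holds for $\overline S$. Thus $X$ is not strongly regular. ∎

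## 5. Proof of Theorem C

An equivalent norm on a subspace extends to an equivalent norm on the whole space. We may therefore assume that $J$ is an isometric inclusion $X\subset Z$. Let $L\subset B_{Z^*}$ be as in Section 2.

**Lemma 4.** *Let $T_1,\dots,T_m:X\to Z$ be small. For every open $U\subset L$, $z\in B_X$ and $\varepsilon>0$, there are $f\in U$ and $y\in B_X$ with*
$$|f(y)|>1-\varepsilon,\qquad d(f,y):=\sum_{n\le m}|f(T_n(y-z))|<\varepsilon.$$

*Proof.* **Case 1: no $T_n$ fixes a copy of $\ell_1$.** We show that $y$ can even be found in any given open $W\ni z$. Suppose not. Then on $U\times W$, the inequality $|f(y)|>1-\varepsilon$ implies $d(f,y)\ge\varepsilon$.

We construct $y_k\in W$ and open sets $U_\sigma$, indexed by finite binary words, with $U_\emptyset=U$ and $\overline{U_{\sigma i}}\subset U_\sigma$. For $|\sigma|=k-1$ we require
$$d(\cdot,y_k)<\varepsilon/2\ \text{ on }U_{\sigma0},\qquad d(\cdot,y_k)\ge\varepsilon\ \text{ on }U_{\sigma1}.$$
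Given the sets of level $k-1$, pick $f_\sigma\in U_\sigma$. The set of $y\in W$ with $d(f_\sigma,y)<\varepsilon/2$ for all these $\sigma$ is open and contains $z$. By Lemma 1 it contains a point $y_k$ with $\sup_{f\in U_\sigma}|f(y_k)|>1-\varepsilon$ for all these $\sigma$. Continuity in $f$ and regularity of $L$ give the sets of level $k$.

Since $T_n$ fixes no copy of $\ell_1$, the sequence $(T_ny_k)_k$ has no subsequence equivalent to the $\ell_1$-basis. By the Rosenthal–Dor theorem, there are $k_1<k_2<\cdots$ such that $(T_ny_{k_j})_j$ is weakly Cauchy for every $n\le m$. Then $d(f,y_{k_j})$ converges for every $f\in L$.

Choose an infinite binary word whose digits at the positions $k_j$ alternate. For $f$ in the intersection of the corresponding sets $U_\sigma$, the sequence $d(f,y_{k_j})$ diverges. This is a contradiction.

**Case 2: the general case.** Reorder the operators so that $\overline{T_n(B_X)}$ has the CPCP for $n\le l$ and the others fix no copy of $\ell_1$. Fix $f_0\in U$, and consider the convex open set
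$$W=\{y\in B_X:d(f_0,y)<\varepsilon/3\}.$$
If $l\ge1$, the set $\overline{T_1(W)}$ has a point of continuity. So $W$ has a convex open subset whose image under $T_1$ has diameter less than $\varepsilon/(3m)$. Repeating this, we obtain an open $W'\subset W$ with $\operatorname{diam}T_n(W')<\varepsilon/(3m)$ for all $n\le l$.

Choose $z'\in W'$ and put $U'=\{f\in U:d(f,z')<\varepsilon/3\}$, which contains $f_0$. Apply Case 1 to the remaining operators with $U',W',z',\varepsilon/3$, or apply Lemma 1 if none remain. The resulting pair satisfies $|f(y)|>1-\varepsilon$ and
$$d(f,y)\le d(f,z')+\sum_{n\le l}\|T_n(y-z')\|+\sum_{l<n\le m}|f(T_n(y-z'))|<\varepsilon.\qquad∎$$

Suppose now that $y=\sum_nT_ny$ unconditionally for all $y\in X$, with every $T_n$ small. Put
$$a(f,y)=(f(T_ny))_n\in\ell_1.$$
The coordinates of $a(f,y)$ sum to $f(y)$. By uniform boundedness, $\|a(f,y)\|_1$ is bounded on $L\times B_X$. For fixed $y$, unconditional convergence makes the tails of $a(f,y)$ uniformly small in $f$. Hence $f\mapsto a(f,y)$ is continuous from $L$ to $(\ell_1,\|\cdot\|_1)$.

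Let $\pi_m$ be the projection of $\ell_1$ onto the first $m$ coordinates. We prove the following statement for all $k\ge0$, which contradicts the boundedness of $a$.

> $P(k)$: For every open $U\subset L$, $m\in\mathbb N$ and $\varepsilon>0$, there are $f\in U$ and $y\in B_X$ with
> $$|f(y)|>1-\varepsilon,\qquad\|\pi_ma(f,y)\|_1<\varepsilon,\qquad\|a(f,y)\|_1>k-\varepsilon.$$

Lemma 4 with $z=0$ gives $P(0)$. Assume $P(k)$, fix $U,m,\varepsilon$, and put $\eta=\varepsilon/7$.

*Step 1: cancel the value $f(y)$ while keeping the $\ell_1$-norm.* Apply $P(k)$ with $U,m,\eta$ to get $(f_1,y_1)$. Choose $m_1>m$ with $\|(I-\pi_{m_1})a(f_1,y_1)\|_1<\eta$. All four strict inequalities for $y_1$ persist on an open neighbourhood $U_1\subset U$ of $f_1$.

Apply $P(k)$ with $U_1,m_1,\eta$ to get $(f_2,y_2)$. Both $|f_2(y_1)|$ and $|f_2(y_2)|$ lie in $(1-\eta,1]$. After multiplying $y_2$ by a unimodular scalar, we may assume that $z=(y_1+y_2)/2$ satisfies $|f_2(z)|<\eta$.

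Put $\alpha=a(f_2,y_1)$ and $\beta=a(f_2,y_2)$. Then
$$\|\pi_{m_1}\alpha\|_1>k-2\eta,\qquad\|\pi_{m_1}\beta\|_1<\eta,$$
$$\|(I-\pi_{m_1})\beta\|_1>k-2\eta,\qquad\|(I-\pi_{m_1})\alpha\|_1<\eta.$$
Thus $\|a(f_2,z)\|_1>k-3\eta$. Also $\|\pi_ma(f_2,z)\|_1<\eta$. Hence there are $m_2>m$ and an open neighbourhood $U_2\subset U$ of $f_2$ on which
$$\|\pi_ma(f,z)\|_1<\eta,\qquad\|\pi_{m_2}a(f,z)\|_1>k-3\eta,\qquad\Big|\sum_{n\le m_2}f(T_nz)\Big|<\eta.$$

*Step 2: restore the value.* Lemma 4 gives $f\in U_2$ and $y\in B_X$ with $|f(y)|>1-\eta$ and $\|\pi_{m_2}a(f,y-z)\|_1<\eta$. Then $\|\pi_ma(f,y)\|_1<2\eta$, and
$$\|a(f,y)\|_1\ge\|\pi_{m_2}a(f,y)\|_1+\Big|f(y)-\sum_{n\le m_2}f(T_ny)\Big|>(k-4\eta)+(1-3\eta).$$
This proves $P(k+1)$, and with it the first assertion of Theorem C.

For the remaining assertions, take $T_n=Q_nJ$, where the $Q_n$ are the coordinate projections of the decomposition. ∎

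## 6. Proof of Theorem D

We enlarge a space repeatedly while keeping control of certain slices. Huang and Xu [HX] use a related scheme, with one controlled functional, for a different problem.

### Systems

Consider a separable normed space $E$ and finitely many pairs $(x_i,q_i)\in S_E\times E^*$. Put $R_iy=y-q_i(y)x_i$, and define the absolutely convex sets
$$M=\{y\in B_E:\ |q_j(y)|\le\tfrac34\text{ for all }j\},$$
$$A_i=\{y\in B_E:\ |q_i(y)|\le1,\ \ |q_j(y)|\le\tfrac12\text{ for }j\ne i,\ \ R_iy\in M\}.$$
We call these data a *system* if $C=\operatorname{conv}(M\cup\bigcup_iA_i)$ contains the open unit ball of $E$. In a system,
$$\|q_i\|\le1,\qquad\|R_iy\|+4|q_i(y)|\le5\|y\|\quad(y\in E).\tag{3}$$
Indeed, on $M$ and on every $A_j$ we have $|q_i|\le1$ and $\|R_i\cdot\|+4|q_i|\le5$.

For $i\ne j$ we have $\frac12(A_i+A_j)\subset M$. By repeatedly pairing off equal weights in a convex combination, we obtain
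$$C=M\cup\bigcup_i\operatorname{conv}(M\cup A_i).\tag{4}$$

An *extension* is a system on a space $E'$ that contains $E$ isometrically, keeps the points $x_i$, extends the functionals $q_i$, and possibly has more pairs. We write $M'$ and $A_i'$ for its sets.

Both extensions below have the form $E'=E\oplus V$, with the old $q_i$ extended by zero on $V$. The norm is the gauge of the absolutely convex hull of $C\cup\Gamma$, for a specified set $\Gamma$. In both cases this hull is a bounded neighbourhood of zero in $E\oplus_\infty V$, and the projection onto $E$ maps $\Gamma$ into $B_E$. So the gauge is a norm extending that of $E$. To see that we obtain a system, it suffices to check that $M$, the $A_i$ and $\Gamma$ lie in $M'\cup\bigcup_jA_j'$.

**Lemma 5.** *For $x\in S_E$, there is an extension with a new pair $(x,q)$ such that $q(w)=1$ for some $w\in B_{E'}$.*

*Proof.* Take $V=\mathbb Kv$, $w=v+x/2$ and $\Gamma=\{w,w-x\}$. Choose $g\in S_{E^*}$ with $g(x)=1$. Define $q=g/2$ on $E$ and $q(v)=3/4$.

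Since $|q|\le1/2$ on $B_E$, we have $M\subset M'$ and $A_j\subset A'_j$. Moreover $q(w)=1$ and $q(w-x)=1/2$, and each old $q_j$ has modulus at most $1/2$ on $\Gamma$. Thus $w-x\in M'$, and $w$ belongs to the set $A'$ of the new pair. ∎

**Lemma 6.** *For $y\in E$ with $\|y\|<1$, there are an extension and a sequence $(y_k)$ in $B_{E'}$ converging weakly to $y$, such that*
$$\max_{\theta\in\mathbb T}\|x+\theta y_k\|=2\qquad(x\in S_E,\ k\in\mathbb N).$$

*Proof.* By (4), write $y=\lambda a+(1-\lambda)m$ with $a\in A_i$, $m\in M$ and $\lambda\in[0,1]$. Put $b=R_ia\in M$. If the system has no pairs, take $\lambda=0$ and $a=b=0$. In either case $\|a-b\|\le1$.

Let $V=c_{00}$ with the supremum norm, and split its unit vector basis into two sequences $(u_k)$ and $(v_k)$. Take
$$\Gamma=\{a+u_k,\ b+u_k,\ m+v_k:\ k\in\mathbb N\}\cup\tfrac14B_V.$$
The points $b+u_k$ and $m+v_k$, and the set $\frac14B_V$, lie in $M'$. Since $R_i(a+u_k)=b+u_k$, we have $a+u_k\in A_i'$. Also $M\subset M'$ and $A_j\subset A_j'$. So we have an extension.

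The inclusion $V\to E'$ is bounded, so $(u_k)$ and $(v_k)$ are weakly null. Therefore
$$y_k=\lambda(a+u_k)+(1-\lambda)(m+v_k)\in B_{E'}$$
converges weakly to $y$.

Fix $x\in S_E$ and $k$. Choose $f\in S_{E^*}$ with $f(x)=1$. Since $|f(a-b)|\le1$, some $\tau\in\mathbb T$ satisfies $|\tau-f(a-b)|\le1$. Extend $f$ by
$$f(u_k)=\tau-f(a),\qquad f(v_k)=\tau-f(m),$$
and by zero on all other basis vectors. Then
$$f(a+u_k)=f(m+v_k)=\tau,\qquad f(b+u_k)=\tau-f(a-b),$$
and $|f|\le1$ on the rest of $\Gamma$ as well. So $\|f\|_{(E')^*}\le1$, and $f(x+\bar\tau y_k)=2$. ∎

### The space

Start with the given separable space $E_0$, which we may assume non-zero, and with no pairs. Build systems $E_0\subset E_1\subset\cdots$ by applying one of the two lemmas at each step. For each $n$, fix countable dense subsets of $S_{E_n}$ and of the open unit ball of $E_n$. By a diagonal enumeration, arrange that:

- Lemma 5 is applied to each chosen point of each sphere;
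- Lemma 6 is applied, at infinitely many steps, to each chosen point of each open ball.

Let $X$ be the completion of $\bigcup_nE_n$. It is separable and infinite-dimensional. Each $q_i$ extends to $X$ and satisfies (3) there.

Let $x\in S_{E_n}$, and let $W\subset B_X$ be open. Then $W$ contains a point $y$ to which Lemma 6 is applied after step $n$. For large $k$, the corresponding $y_k$ lies in $W$ and satisfies $\max_\theta\|x+\theta y_k\|=2$. Such points $x$ are dense in $S_X$, so $X$ has the super ADP.

The points $x_i$ are dense in $S_X$. By Lemma 5, the set $\{y\in B_X:\operatorname{Re}q_i(y)>1-\delta\}$ is a non-empty slice. On it, (3) gives
$$\|y-x_i\|\le\|R_iy\|+|1-q_i(y)|\le1+4\delta+\sqrt{2\delta}.$$
This proves the slice estimate.

For optimality, let $X$ be any infinite-dimensional space with the super ADP. Pick $f_0\in L$ and $x\in S_X\cap\ker f_0$. Apply Lemma 1 to the sets $\{f\in L:|f(x)|<\varepsilon\}$. It gives $\sup_{y\in S}\|x-y\|\ge1$ for every slice $S$ of $B_X$. ∎

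## 7. Proof of Theorem E

In this section the scalars are real. We first build a space with an SCD ball in which some functionals behave as in Lemma 1. We then glue copies of it so that these functionals become norming. The gluing is in the spirit of the use of $c_0$-coordinates in [BKMW].

### The building block

Place a middle-thirds Cantor set $K_+$ on the arc of the unit circle in $\mathbb R^2$ with angles in $[\pi/4,3\pi/4]$. Put $K=K_+\cup(-K_+)$. List the complementary open arcs of $K$ as $\pm I_n$, where $I_1$ is the arc $(-\pi/4,\pi/4)$ and the other $I_n$ lie in the upper half-plane. Let $u_n$ be the midpoint of the arc $I_n$, and let $\rho_n\in[1/2,1)$ be the cosine of half its length.

Put
$$H_0=\operatorname{conv}K,\qquad H=\operatorname{conv}(K\cup\{\pm u_n:n\in\mathbb N\}).$$
The set $H$ is the unit ball of a norm $\|\cdot\|_H$. It is the union of $H_0$, the triangles spanned by $u_n$ and the endpoints of $I_n$, and their negatives. We have $|\langle u_n,h\rangle|\le\rho_n$ on $H_0$ and on all triangles other than the $n$-th pair.

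Let $\Delta=\{0,1\}^{\mathbb N}$, and let $\Sigma$ be the countable set of continuous functions $\Delta\to\{-1,1\}$. Recall that $\overline{\operatorname{conv}}\,\Sigma=B_{C(\Delta)}$. Every neighbourhood of a point of $K_+$ contains infinitely many $u_n$. We can therefore choose $s_n\in\Sigma$ so that
$$K_+\subset\overline{\{u_n:s_n=s\}}\qquad\text{for every }s\in\Sigma.\tag{5}$$

On $E=C(\Delta)\oplus\mathbb R^2$ define
$$N(\varphi,h)=\max\Big\{\|h\|_H,\ \sup_{n\in\mathbb N,\ \omega\in\Delta}\frac{|2\langle u_n,h\rangle-(1-\rho_n)s_n(\omega)\varphi(\omega)|}{1+\rho_n}\Big\},$$
$$\|(\varphi,h)\|=\max\{\|\varphi\|_\infty,\ N(\varphi,h)\}.$$
This is an equivalent norm on $E$. Put $R(\varphi,h)=\varphi$ and $e=(\mathbf 1,0)$. Then $\|e\|=\|Re\|_\infty=1$ and $N(e)\le1/3$.

We compute the fibres $\{\varphi:(\varphi,h)\in B_E\}$ for $h\in H$.

- If $h\in H_0$, the fibre is $B_{C(\Delta)}$.
- Suppose $h=\lambda u_n+(1-\lambda)h'$, where $\lambda\in[0,1]$ and $h'\in H_0$ lies on the chord of $I_n$. Then $\langle u_n,h\rangle=\lambda+(1-\lambda)\rho_n$. The conditions on $\varphi$ reduce to $2\lambda-1\le s_n\varphi\le1$, so the fibre is $\lambda s_n+(1-\lambda)B_{C(\Delta)}$.

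The other fibres follow by symmetry. This description has two consequences.

**(a)** *The points $\pm(s_n,u_n)$ are strongly exposed in $B_E$, and their closed convex hull is $B_E$.*

Let $q_n(\varphi,h)=\langle u_n,h\rangle$. If $y\in B_E$ and $q_n(y)>\rho_n$, then $y=\lambda(s_n,u_n)+(1-\lambda)y'$ with $y'\in B_E$ and $1-q_n(y)=(1-\lambda)(1-\rho_n)$. So $q_n$ strongly exposes $(s_n,u_n)$.

By (5), the closure of $\{\pm(s_n,u_n)\}$ contains $\Sigma\times K$. The closed convex hull therefore contains $B_{C(\Delta)}\times H_0$, and hence all of $B_E$.

**(b)** *For $y\in B_E$ and non-empty open $O\subset\Delta$, there are $y^k\in B_E$ converging weakly to $y$ such that each $|Ry^k|$ takes the value $1$ on $O$.*

Write $y=(\varphi,h)$. The fibre over $h$ contains some $s\in\Sigma$ and is defined by pointwise conditions. Choose disjoint non-empty clopen sets $O_k\subset O$, and put $y^k=(\varphi+(s-\varphi)\mathbf 1_{O_k},h)$.

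### Gluing

Since $E$ is separable, there are $g_j\in B_{E^*}$ with $N=\sup_j|g_j|$. List each of these functionals infinitely often. Note that $|g_j(e)|\le1/3$.

Let $\mathcal T$ be the tree of finite sequences of natural numbers, and write $tj$ for the successors of $t$. Let $X_0$ be the space of families $x=(x_t)_{t\in\mathcal T}$ in $E$ such that
$$x_{tj}=g_j(x_t)\,e\tag{6}$$
for all but finitely many pairs $(t,j)$. These families are bounded. Let $X$ be the closure of $X_0$ in $\ell_\infty(\mathcal T,E)$.

Let $D\subset\mathcal T$ be a finite subtree, that is, a finite non-empty set closed under initial segments. Extension by (6) defines a linear isometry $i_D:\ell_\infty(D,E)\to X$. The union of the ranges of these maps is $X_0$. Hence $X$ is separable and infinite-dimensional. Put $P_Dx=i_D(x|_D)$, a norm-one projection.

**$X$ has the super ADP.** Each $g_j$ is repeated infinitely often, so (6) gives $N(x_t)\le\sup_j\|Rx_{tj}\|_\infty$ for $x\in X_0$. Therefore
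$$\|x\|=\sup_t\|Rx_t\|_\infty$$
on $X_0$, and by continuity on $X$.

Let $x\in S_X$, let $W\subset B_X$ be open, and let $\varepsilon>0$. Choose $t$ and a non-empty open $O\subset\Delta$ on which $|Rx_t|>1-\varepsilon$. By density, $W$ contains a point $y=P_Dy$ with $t\in D$. In $y|_D$, replace the coordinate $y_t$ by the vectors given by (b), and apply $i_D$. The resulting sequence lies in $B_X$ and converges weakly to $y$, so it eventually lies in $W$. Each of its terms $z$ satisfies $\max_\pm\|x\pm z\|>2-\varepsilon$.

**Functionals depending on finitely many coordinates are dense in $X^*$.** Consider the norming set
$$\Omega=\{x\mapsto g(x_t):\ g\in B_{E^*},\ t\in\mathcal T\}\subset B_{X^*}.$$
We show that it is weak\* compact. Since $X$ is separable, it suffices to consider a sequence of functionals $x\mapsto f_k(x_{t_k})$ in $\Omega$. After passing to a subsequence, one of three cases holds.

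1. The lengths of the $t_k$ tend to infinity. For $x=P_Dx$ and $t\notin D$, the vector $x_t$ is a multiple of $e$, so $\|x_{tj}\|\le\|x_t\|/3$. The functionals therefore converge weak\* to $0\in\Omega$.
2. The sequence $t_k$ is constant. Weak\* compactness of $B_{E^*}$ gives a subsequence converging in $\Omega$.
3. Each $t_k$ equals or extends $tj_k$, where $t$ is fixed and $j_k\to\infty$. There are scalars $|c_k|\le1$, independent of $x$, such that $x_{t_k}=c_kg_{j_k}(x_t)e$ for each $x\in X_0$ and all large $k$. This reduces to case 2 with the functionals $c_kf_k(e)g_{j_k}\in B_{E^*}$.

By the Hahn–Banach and Riesz theorems, every $F\in X^*$ is represented by a finite measure on $\Omega$. Let finite subtrees $D_k$ increase to $\mathcal T$. For any $x^k\in B_X$, the bounded sequence $(I-P_{D_k})x^k$ tends to zero pointwise on $\Omega$. By dominated convergence, $F((I-P_{D_k})x^k)\to0$. As the $x^k$ were arbitrary,
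$$\|F-FP_{D_k}\|\to0.\tag{7}$$

**$B_X$ is SCD.** Take a finite subtree $D$. For each $t\in D$, take one of the points $p_t$ from (a), with its exposing functional $q_t$, so that $\|q_t\|=q_t(p_t)=1$. For $k\in\mathbb N$, consider the slice
$$\Big\{x\in B_X:\ \sum_{t\in D}q_t(x_t)>|D|-\frac1k\Big\}.\tag{8}$$
It contains $i_D((p_t)_{t\in D})$. There are countably many such slices.

Let $F\in S_{X^*}$ and $\varepsilon>0$. By (7), choose $D$ with $\|F-FP_D\|<\varepsilon$. Write $FP_Dx=\sum_{t\in D}F_t(x_t)$ with $F_t\in E^*$. Then $\sum_t\|F_t\|>1-\varepsilon$, so by (a) we can choose the $p_t$ with $\sum_tF_t(p_t)>1-\varepsilon$.

On the slice (8), each $q_t(x_t)$ exceeds $1-1/k$. By strong exposure, for large $k$ we have $FP_D>1-\varepsilon$ on this slice, and hence $F>1-2\varepsilon$ there. Thus every slice of $B_X$ contains one of the slices (8), and $B_X$ is SCD. ∎

We do not know whether Theorem E holds for complex scalars, nor whether every infinite-dimensional space with the super ADP is isomorphic to a space with the Daugavet property.
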